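\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\UL}{\mathbb U_L}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\sinc}{\operatorname{sinc}}

\title{Universal nodal components from the elliptic estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Gayet and Welschinger on random sums of
eigensections, with eigenvalues at most $L$, of an elliptic operator $P$ of
order $m$ on a closed $n$-manifold. Every closed hypersurface of $\R^n$ occurs
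in the nodal set, inside any given ball of radius $L^{-1/m}$, with probability
bounded from below. It thus occurs at least $cL^{n/m}$ times on average.
Earlier proofs rest on H\"ormander's asymptotics for the spectral function.
Ours only uses that $P^k$ defines the Sobolev norm of order $km$. The constants
are explicit, and for Laplace--Beltrami and Dirichlet-to-Neumann operators
the bound $\exp(-\exp(257n^{3/2}))$ becomes $\exp(-\exp(54n))$.
\end{abstract}

\section*{Introduction}

Let $E$ be a Riemannian real line bundle over a smooth closed manifold $M$ of
dimension $n\geq1$, and let $|dy|$ be a smooth positive density on $M$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the resulting $L^2$ product and
norm on the space $\Gamma(M,E)$ of smooth sections. Let $P$ be an elliptic
pseudo-differential operator of order $m>0$ on $\Gamma(M,E)$, self-adjoint and
bounded from below. Its eigensections are smooth and span a dense subspace of
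$L^2$, and its eigenvalues tend to $+\infty$. The space
\[
\UL=\bigoplus_{\lambda\leq L}\ker(P-\lambda)
\]
is therefore finite dimensional. It carries the Gaussian probability measure
$\mu$ with density proportional to $e^{-\|s\|^2}$, and $\E$ denotes the
expectation for $\mu$. When $L$ is large, almost every $s\in\UL$ vanishes
transversally, see Remark \ref{rem:disc}.

Let $\Sigma$ be a non-empty closed hypersurface of $\R^n$, possibly
disconnected. We say that a section $s$ \emph{realizes $\Sigma$ in} an open set
$U$ if it vanishes transversally along a hypersurface $\Sigma'\subset U$ such
that the pair $(U,\Sigma')$ is diffeomorphic to $(\R^n,\Sigma)$. Then $\Sigma'$
is a union of components of $s^{-1}(0)$. Let $N_\Sigma(s)$ be the largest number
of disjoint open subsets of $M$ in which $s$ realizes $\Sigma$. Our aim is a
simple proof of the following result.

\begin{theorem}[Gayet--Welschinger \cite{GW}]\label{thm:global}
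For all $M$, $|dy|$, $E$, $P$ and $\Sigma$ as above, there is a constant
$c_\Sigma(P)>0$ such that
\[
\liminf_{L\to+\infty}L^{-n/m}\,\E(N_\Sigma)\geq c_\Sigma(P).
\]
\end{theorem}

Write $b_i$ for the $i$-th real Betti number, and $\E(b_i)$ for the expectation
of $b_i(s^{-1}(0))$.

\begin{corollary}\label{cor:betti}
Let $\mathcal H$ be any family of pairwise non-diffeomorphic closed connected
hypersurfaces of $\R^n$. For $0\leq i\leq n-1$,
\[
\liminf_{L\to+\infty}L^{-n/m}\,\E(b_i)\geq
\sum_{\Sigma\in\mathcal H}c_\Sigma(P)\,b_i(\Sigma).
\]
\end{corollary}

As in \cite{GW}, these statements come from a local one. Fix any Riemannian
metric $g$ on $M$ whose volume density is $|dy|$. For $x\in M$ and $R>0$, set
\[
\Prob^x_\Sigma(R)=\mu\big\{s\in\UL\ \big|\ s\text{ realizes }\Sigma
\text{ in }B_g(x,RL^{-1/m})\big\}.
\]

\begin{theorem}\label{thm:local}
For every $R>0$, there are $p_\Sigma(R)>0$ and $L_0$ such that
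$\Prob^x_\Sigma(R)\geq p_\Sigma(R)$ for all $L\geq L_0$ and all $x\in M$.
\end{theorem}

This contains the local theorem of \cite{GW}, where positivity is proved for
$R$ large enough. The constants are given by (\ref{eq:p}) and (\ref{eq:c}). They
can be expressed through the homogeneous principal symbol $\sigma_P$ of $P$.
Let $\omega_n$ be the volume of the unit ball of $\R^n$.

\begin{theorem}\label{thm:explicit}
Let $0<c\leq d$ satisfy
$c\,\sigma_P(\xi)^{1/m}\leq|\xi|_g\leq d\,\sigma_P(\xi)^{1/m}$ on $T^*M$. Then
$p_\Sigma(R)$ can be chosen as an explicit quantity depending only on $n$,
$\Sigma$, $cR$ and $d/c$. For the standard product of spheres
$\Sigma=S^i\times S^{n-i-1}$, $0\leq i\leq n-1$, and every $R\geq2/c$, one can
take
\[
p_\Sigma(R)=\frac12\exp\big(-e^{53n}(d/c)^{3n+2}\big)
\quad\text{and}\quad
c_\Sigma(P)=\frac{c^n\Vol(M)}{4^n\omega_n}\,p_\Sigma(2/c).
\]
\end{theorem}

These bounds imply the numerical ones of \cite{GW}, in which the radius is at
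least $48\sqrt5\,n/c$ and the quantity in the exponential exceeds
$\exp(107n^{3/2}d/c)$.

\begin{corollary}\label{cor:lap}
Let $P$ be the Laplace--Beltrami operator of $(M,g)$, or the
Dirichlet-to-Neumann operator of a compact Riemannian manifold with boundary
$(M,g)$. For $0\leq i\leq n-1$,
\[
\liminf_{L\to+\infty}L^{-n/m}\,\E(b_i)\geq\exp(-e^{54n})\Vol_g(M).
\]
\end{corollary}

We now compare with earlier work. The proof in \cite{GW} follows the barrier
method of F.~Nazarov and M.~Sodin \cite{NS1}, see also \cite{LL,GW1}. This
method requires one section with the desired nodal set, and a bound on the local
size of a random section. In \cite{GW}, both are drawn from the convergence of
the rescaled spectral function together with its derivatives. That convergence
is L.~H\"ormander's theorem \cite{Hor}, proved with Fourier integral operators,
and its extension to derivatives in \cite{GW2}. The shortest other route we know
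deduces from it that the rescaled random sections converge in law, and then
determines the support of the limiting Gaussian measure. See Nazarov and Sodin
\cite{NS2}, P.~Sarnak and I.~Wigman \cite{SW}, and A.~Lerario and M.~Stecconi
\cite{LS}. This route also reaches small radii, and it leads to asymptotic laws
which we do not recover. In both proofs, the deep ingredient is the asymptotics
of the spectral function.

The point of this paper is that the lower bounds need no scaling limit. The
eigenvalues of $P/L$ lie in $[-1,1]$ on $\UL$ and exceed $1$ on its orthogonal
complement. Combined with the elliptic estimate, the first fact bounds a random
section, and the second one shows that a slowly truncated polynomial nearly
belongs to $\UL$. These are the classical inequalities of Bernstein and Jackson,
see \cite{PP} for an abstract version. Projecting a transplanted function onto
$\UL$ is already the construction of \cite{GW}. The closest precedent for our
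control of the error is \cite[\S7]{BPPPSS}, where L.~Buhovsky, J.~Payette,
I.~Polterovich, L.~Polterovich, E.~Shelukhin and V.~Stojisavljevi\'c use the
Sobolev and elliptic estimates to build deterministic sums of Laplace
eigenfunctions with many nodal domains. The remaining steps are standard: the
stability of a transverse zero set, the Cameron--Martin shift of a symmetric set
(see \cite{Bog}), and a packing by balls.

The first section shows that every polynomial is approximated, at scale
$L^{-1/m}$, by elements of $\UL$ of bounded norm. The second one deduces
Theorems \ref{thm:local} and \ref{thm:global} and Corollary \ref{cor:betti}.
The third one, which is not needed for these results, computes the constants.

\tableofcontents

\section{Polynomials as local models}

We first rescale the elliptic estimate, then use it to implement polynomials in
$\UL$, and finally choose a polynomial adapted to $\Sigma$. Apart from its
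spectral decomposition, the only property of $P$ used in the first two sections
is the following, see \cite[\S\S7--8]{Shu}. For every integer $k\geq1$, the
operator $P^k$ is elliptic of order $km$, so that there is a constant $C$ with
\begin{equation}\label{eq:ell}
C^{-1}\|u\|_{H^{km}(M)}\leq\|u\|+\|P^ku\|\leq C\|u\|_{H^{km}(M)}
\qquad\text{for all }u\in\Gamma(M,E).
\end{equation}
Constants denoted by $C$ or $C_k$ never depend on $x$ or $L$, and
``for large $L$'' is always meant uniformly in $x\in M$.

\subsection{The rescaled elliptic estimate}

Let $B_R\subset\R^n$ be the open ball of radius $R$ about the origin. For a
function $F$ on $\R^n$ and $t\geq0$, set
\[
\|F\|_R=\sup_{B_R}\big(|F|+|\nabla F|\big),\qquad
|F|_t^2=(2\pi)^{-n}\int_{\R^n}|\xi|^{2t}|\widehat F(\xi)|^2d\xi .
\]
Thus $|F|_0$ is the $L^2$ norm, and replacing $F$ by
$\lambda^{n/2}F(\lambda\,\cdot)$ multiplies $|F|_t$ by $\lambda^t$. Fourier
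inversion and the Cauchy--Schwarz inequality give Sobolev's inequality
\begin{equation}\label{eq:sob}
\sup_{\R^n}|\partial^\alpha F|\leq C\big(|F|_0+|F|_t\big)
\qquad\text{if }t>|\alpha|+n/2.
\end{equation}

Fix $r>0$ smaller than the injectivity radius of $g$, and a function
$\chi\in C_c^\infty(B_r)$ with values in $[0,1]$, equal to $1$ on $B_{r/2}$.
Given $x\in M$, normal coordinates and a unit section of $E$ identify the
sections over $B_g(x,r)$ with functions on $B_r$. These identifications form a
compact smooth family. Hence, on sections supported in the support of $\chi$,
the Sobolev norms of $M$ and of $\R^n$ are equivalent uniformly in $x$.

For $L\geq1$, put $h=L^{-1/m}$ and $P_L=P/L=h^mP$. For $u\in\Gamma(M,E)$ and
$F\in C_c^\infty(B_{r/(2h)})$, we define a function $Tu\in C_c^\infty(\R^n)$ and a
section $SF\in\Gamma(M,E)$, both depending on $x$ and $L$, by
\[
Tu(z)=h^{n/2}(\chi u)(hz),\qquad SF(y)=h^{-n/2}F(y/h).
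\]
Then $TSF=F$. For fixed $F$, the norm $\|SF\|$ tends to $|F|_0$ uniformly in
$x$, since $|dy|$ has density $1$ at the center of the chart.

\begin{lemma}\label{lem:scale}
For every integer $k\geq1$, with $t=km$, there is $C_k$ such that
\begin{align}
|Tu|_0+|Tu|_t&\leq C_k\big(\|u\|+\|P_L^ku\|\big),\label{eq:T}\\
\|P_L^kSF\|&\leq C_k\big(|F|_t+h^t|F|_0\big).\label{eq:S}
\end{align}
\end{lemma}

\begin{proof}
Note that $h^tP^k=P_L^k$ and $h\leq1$. By scaling and (\ref{eq:ell}),
\begin{gather*}
|Tu|_0=|\chi u|_0\leq C\|u\|,\qquad
|Tu|_t=h^t|\chi u|_t\leq Ch^t\big(\|u\|+\|P^ku\|\big),\\
h^t\|P^kSF\|\leq Ch^t\big(|SF|_t+|SF|_0\big)=C\big(|F|_t+h^t|F|_0\big).\qedhere
\end{gather*}
\end{proof}

Let $\Pi$ be the orthogonal projection onto $\UL$.

\begin{lemma}\label{lem:BJ}
For every multi-index $\alpha$, there are $k_0$ and $C$ such that for large $L$,
\begin{align}
\sup_{\R^n}|\partial^\alpha Ts|&\leq C\|s\|
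&&\text{for all }s\in\UL,\label{eq:bern}\\
\sup_{\R^n}|\partial^\alpha T(u-\Pi u)|&\leq C\|P_L^ku\|
&&\text{for all }u\in\Gamma(M,E),\ k\geq k_0.\label{eq:jack}
\end{align}
\end{lemma}

\begin{proof}
Take $k_0$ with $k_0m>|\alpha|+n/2$. By (\ref{eq:sob}) and (\ref{eq:T}), every
smooth section $w$ satisfies
\[
\sup|\partial^\alpha Tw|\leq C\big(\|w\|+\|P_L^{k_0}w\|\big).
\]
As $P$ is bounded from below, the eigenvalues of $P_L$ on $\UL$ lie in $[-1,1]$
for large $L$. So for $w=s$, both norms on the right are at most $\|s\|$. The
eigenvalues of $P_L$ on $\UL^\perp$ exceed $1$. So for $w=u-\Pi u$, both are at
most $\|P_L^kw\|\leq\|P_L^ku\|$.
\end{proof}

\subsection{Implementation of polynomials}

\begin{proposition}\label{prop:impl}
Let $Q$ be a real polynomial on $\R^n$ and $R,\epsilon>0$. There is $b>0$ such
that for large $L$ and every $x\in M$, some $v\in\UL$ satisfies
\[
\|v\|\leq b\qquad\text{and}\qquad\|Tv-Q\|_R<\epsilon .
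\]
\end{proposition}

\begin{proof}
Write $Q=\sum_{|\beta|\leq q}a_\beta z^\beta$. Fix $k$ so large that
(\ref{eq:jack}) holds for $|\alpha|\leq1$ and that $t=km>q+n/2$. Let
$\theta\in C_c^\infty(\R^n)$ equal $1$ on $B_1$. For $\rho\geq\max(1,R)$, the
function
\[
F(z)=Q(z)\,\theta(z/\rho)
=\sum_{|\beta|\leq q}a_\beta\,\rho^{|\beta|}\,(z^\beta\theta)(z/\rho)
\]
equals $Q$ on $B_R$, and $|F|_t\leq C\rho^{q+n/2-t}$ by scaling. Set
$v=\Pi SF$. Since $F-Tv=T(SF-\Pi SF)$, we get from (\ref{eq:jack}) and
(\ref{eq:S})
\[
\|Q-Tv\|_R\leq C\|P_L^kSF\|\leq C'\big(\rho^{q+n/2-t}+h^t|F|_0\big),
\]
with $C'$ independent of $\rho$. We fix $\rho$ such that
$C'\rho^{q+n/2-t}<\epsilon/2$. Then for large $L$, the right-hand side is less
than $\epsilon$, and $\|v\|\leq\|SF\|\leq2|F|_0$.
\end{proof}

\begin{remark}\label{rem:disc}
Taking $Q=1$, we see that for large $L$ the elements of $\UL$ have no common
zero. The evaluation map $\UL\times M\to E$ is then transverse to the zero
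section, and by Sard's theorem almost every $s\in\UL$ vanishes transversally. On
the open set of such sections, the isotopy class of $s^{-1}(0)$ is locally
constant and realizing $\Sigma$ in a given ball is an open condition. This
settles all questions of measurability.
\end{remark}

\subsection{Stability of the vanishing locus}

\begin{lemma}\label{lem:tube}
For every $R>0$, there are a polynomial $Q$ and $\delta>0$ such that every
smooth function $F$ with $\|F-Q\|_R<\delta$ realizes $\Sigma$ in $B_R$.
\end{lemma}

\begin{proof}
After a homothety, $\Sigma\subset B_R$. A radial diffeomorphism $B_R\to\R^n$
which is the identity on a smaller ball containing $\Sigma$ identifies
$(B_R,\Sigma)$ with $(\R^n,\Sigma)$. By the Jordan--Brouwer theorem, $\Sigma$ is
two-sided, so it has a tubular neighbourhood
$N=\Sigma\times[-1,1]\subset B_R$, with coordinates $(\zeta,\tau)$. Suppose that
\begin{equation}\label{eq:tube}
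|F-\tau|<1/2\quad\text{and}\quad\partial_\tau F>0\quad\text{on }N.
\end{equation}
Then $F$ vanishes transversally in $N$, along the graph of a smooth function
$\gamma:\Sigma\to(-1/2,1/2)$. Choose $\varphi\in C_c^\infty(-1,1)$ with
$\varphi(0)=1$ and $|\varphi'|\leq2$. The map
$(\zeta,\tau)\mapsto(\zeta,\tau+\gamma(\zeta)\varphi(\tau))$, extended by the
identity, is a diffeomorphism of $B_R$ taking $\Sigma$ to this graph. So $F$
realizes $\Sigma$ in $B_R$.

Condition (\ref{eq:tube}) defines an open subset of $C^1(\overline B_R)$, which
contains any smooth extension of $\tau$. By the Weierstrass theorem in $C^1$, it
contains a ball centered at a polynomial.
\end{proof}

\section{Probability of realizing a hypersurface}

We show that half of the sections of $\UL$ are of bounded size near $x$. We then
translate them by a fixed multiple of the section given by
Proposition \ref{prop:impl}.

\subsection{Mean local size of a section}

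\begin{proposition}\label{prop:mean}
For every $R>0$, there is $A>0$ such that $\E\|Ts\|_R\leq A$ for large $L$ and
every $x\in M$.
\end{proposition}

\begin{proof}
By (\ref{eq:bern}), there are $\kappa,D>0$ such that for large $L$,
\begin{equation}\label{eq:kappa}
\sup_{\R^n}|\partial^\alpha Ts|\leq\kappa D^{|\alpha|}\|s\|
\qquad\text{for all }s\in\UL,\ |\alpha|\leq n+1.
\end{equation}
A linear form $\ell$ on $\UL$ satisfies $\E|\ell|=\|\ell\|/\sqrt\pi$. Hence
$\E|\partial^\alpha Ts(z)|\leq\kappa D^{|\alpha|}$ at every point $z$.

In one variable,
$\sup_{[-R,R]}|F|\leq\frac1{2R}\int_{-R}^R|F|+\int_{-R}^R|F'|$. Applying this to
each variable in turn gives, on the cube $I=[-R,R]^n$,
\[
\sup_I|F|\leq\sum_{\alpha\in\{0,1\}^n}
\frac{(2R)^{|\alpha|}}{\Vol(I)}\int_I|\partial^\alpha F|.
\]
We use this for $F=Ts$ and for its $n$ first derivatives, and take expectations.
The result follows, with
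\begin{equation}\label{eq:A}
A=\kappa\,(1+nD)(1+2RD)^n.\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Take $Q$ and $\delta$ from Lemma \ref{lem:tube}, then $b$ and $v$ from
Proposition \ref{prop:impl} with $\epsilon=\delta/2$, and $A$ from
Proposition \ref{prop:mean}. Let $L$ be large, so that in particular $Rh<r/2$.
The set
\[
\mathcal B=\{s\in\UL\mid\|Ts\|_R<2A\}
\]
is symmetric about the origin, and $\mu(\mathcal B)\geq1/2$ by Markov's
inequality. Put $\lambda=4A/\delta$. For $s\in\mathcal B$,
\[
\|\lambda^{-1}T(\lambda v+s)-Q\|_R<\delta/2+2A/\lambda=\delta .
\]
Therefore every element of $\lambda v+\mathcal B$ realizes $\Sigma$ in
$B_g(x,Rh)$. By a change of variables and the symmetry of $\mathcal B$,
\[
\mu(\lambda v+\mathcal B)
=e^{-\lambda^2\|v\|^2}\int_{\mathcal B}
\cosh\big(2\lambda\langle v,s\rangle\big)\,d\mu(s)
\geq\frac12e^{-\lambda^2b^2}.
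\]
This proves the theorem, with
\begin{equation}\label{eq:p}
p_\Sigma(R)=\frac12\exp\big(-16A^2b^2/\delta^2\big).
\end{equation}
\qed

\subsection{Proofs of Theorem \ref{thm:global} and Corollary \ref{cor:betti}}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix $R>0$ and let $\Lambda\subset M$ be a maximal set of points at mutual
distances at least $2Rh$. The balls of radius $2Rh$ about these points cover
$M$, so $\#\Lambda\geq(1-o(1))\Vol(M)/(\omega_n(2Rh)^n)$. Those of radius $Rh$
are disjoint, so for large $L$,
\[
\E(N_\Sigma)\geq\sum_{x\in\Lambda}\Prob^x_\Sigma(R)\geq p_\Sigma(R)\,\#\Lambda .
\]
Since $h^{-n}=L^{n/m}$, the theorem holds with
\begin{equation}\label{eq:c}
c_\Sigma(P)=\frac{\Vol(M)}{\omega_n(2R)^n}\,p_\Sigma(R).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
For each $\Sigma\in\mathcal H$, at least $N_\Sigma(s)$ components of $s^{-1}(0)$
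are diffeomorphic to $\Sigma$. Hence
$\E(b_i)\geq\sum_{\Sigma\in\mathcal H'}b_i(\Sigma)\,\E(N_\Sigma)$ for every
finite $\mathcal H'\subset\mathcal H$. Apply Theorem \ref{thm:global} and take
the supremum over $\mathcal H'$.
\end{proof}

\section{Explicit constants}

It remains to evaluate $A$ and $b$ in (\ref{eq:p}). For this we keep track of
the leading constants in Lemma \ref{lem:scale} and let $k$ grow. Replacing $P$
by $c^mP$ and $L$ by $c^mL$ preserves $\UL$ and changes $(c,d,R)$ into
$(1,d/c,cR)$. We may thus assume in this section that $c=1\leq d$.

\subsection{Estimates in terms of the principal symbol}

We use G\aa rding's inequality \cite[Ch.~II, \S8]{Tay} in the following form. If
a symmetric pseudo-differential operator $G$ of positive order has positive
principal symbol over a compact set $K\subset M$, then
$\langle Gu,u\rangle\geq-C\|u\|^2$ for all smooth $u$ supported in $K$. The
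constant depends only on a positive lower bound for the principal symbol on unit
covectors over $K$, and on finitely many seminorms of $G$.

We choose $r$ so small that, in all our charts, the Euclidean and Riemannian
norms of covectors differ by a factor at most $3/2$, and the density $J$ of
$|dy|$ lies in $[1/2,2]$.

\begin{lemma}\label{lem:garding}
For every integer $k\geq1$, with $t=km$, there is $C_k$ such that
\begin{align}
|Tu|_t&\leq2(3d/2)^t\|P_L^ku\|+C_kh^t\|u\|,\label{eq:T2}\\
\|P_L^kSF\|&\leq2(3/2)^t|F|_t+C_kh^t|F|_0.\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
Smoothing the multiplier $|\xi|^{2t}$ near $\xi=0$, we get a symmetric operator
$G$ of order $2t$ on $M$ with
$\langle Gu,u\rangle=|\chi u|_t^2+O(\|u\|^2)$. Its principal symbol is
$J^{-1}\chi^2|\xi|^{2t}$. This is at most $2(3d/2)^{2t}\sigma_P^{2k}$
everywhere, and at least $\frac12(2/3)^{2t}\sigma_P^{2k}$ over
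$\overline B_{r/2}$. G\aa rding's inequality thus applies, uniformly in $x$, to
$4(3d/2)^{2t}P^{2k}-G$ over $M$ and to $4(3/2)^{2t}G-P^{2k}$ over
$\overline B_{r/2}$. It gives
\[
|\chi u|_t\leq2(3d/2)^t\|P^ku\|+C_k\|u\|,\qquad
\|P^kSF\|\leq2(3/2)^t|SF|_t+C_k|SF|_0 ,
\]
and we multiply by $h^t$.
\end{proof}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item For large $L$, the bound (\ref{eq:kappa}) holds with $D=2d$ and
$\kappa^2=4\omega_n(d/\pi)^n$.
\item Let $f\in L^2(\R^n)$ be real and non-zero, with $\widehat f$ supported in
$\overline B_{1/2}$, and let $R,\epsilon>0$. For large $L$ and every $x\in M$,
some $v\in\UL$ satisfies $\|v\|\leq2|f|_0$ and $\|Tv-f\|_R<\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $s\in\UL$ with $\|s\|=1$. Then $|Ts|_0\leq\sqrt2$. For fixed $k$ and
large $L$, (\ref{eq:T2}) gives $|Ts|_t\leq3(3d/2)^t$. Split the Fourier integral
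of $\partial^\alpha Ts$ at $|\xi|=2d$ and apply the Cauchy--Schwarz inequality
to each part. For $|\alpha|\leq n+1$ and $t\geq2n+2$, this yields
\[
|\partial^\alpha Ts|\leq\frac\kappa2(2d)^{|\alpha|}|Ts|_0+C(2d)^{-t}|Ts|_t
\leq\frac\kappa{\sqrt2}(2d)^{|\alpha|}+3C(3/4)^t,
\]
where $C$ depends only on $n$ and $d$. It suffices to fix $k$ large enough.

2. We have $|f|_t\leq2^{-t}|f|_0$. Let $t=km>1+n/2$. Since $C_c^\infty(\R^n)$ is
dense in $H^t(\R^n)$, it contains a real function $F$ with
\[
|F|_t<2^{1-t}|f|_0,\qquad|F|_0<2|f|_0,\qquad\|F-f\|_R<\epsilon/2.
\]
Set $v=\Pi SF$, so that $\|v\|\leq2|f|_0$ for large $L$. By (\ref{eq:jack}) and
(\ref{eq:S2}), for $k\geq k_0$,
\[
\|F-Tv\|_R\leq C\big(4(3/4)^t|f|_0+C_kh^t|F|_0\big),
\]
with $C$ independent of $k$. This is less than $\epsilon/2$ if we choose first
$k$ and then $L$ large enough.
\end{proof}

Now take $Q$ and $\delta$ as in Lemma \ref{lem:tube}, and let $q=\deg Q$. With
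$\sinc y=(\sin y)/y$ and $a>0$, set
\[
f=Q\psi,\qquad\psi(z)=\prod_{j=1}^n\sinc^{q+1}(az_j).
\]
Then $f\in L^2(\R^n)$, the support of $\widehat f$ lies in
$[-(q+1)a,(q+1)a]^n$, and $\|f-Q\|_R\to0$ as $a\to0$. We fix $a$ such that
\begin{equation}\label{eq:a}
(q+1)a\sqrt n\leq1/2\qquad\text{and}\qquad\|f-Q\|_R<\delta/2.
\end{equation}
By Proposition \ref{prop:sharp} and (\ref{eq:A}), formula (\ref{eq:p}) holds with
\begin{equation}\label{eq:Ab}
A^2=4\omega_n(d/\pi)^n(1+2nd)^2(1+4Rd)^{2n},\qquad b=2|f|_0 .
\end{equation}
These numbers depend only on $n$, $\Sigma$, $R$ and $d$.

\subsection{Products of spheres}

We use the quartic of \cite{GW1,GW}. For
$z=(z',z'')\in\R^{i+1}\times\R^{n-i-1}$, put $\eta=|z'|^2-2$ and
\[
Q(z)=2\big(\eta^2+|z''|^2-1\big).
\]
Its zero set $\Sigma$ is the standard $S^i\times S^{n-i-1}$.

\begin{lemma}\label{lem:spheres}
For $R=2$, the conclusion of Lemma \ref{lem:tube} holds with this $Q$ and
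$\delta=1/2$. Moreover, $a=1/(30\sqrt n)$ satisfies (\ref{eq:a}), and
$|f|_0^2\leq36\,(900n)^4(480\pi\sqrt n)^n$.
\end{lemma}

\begin{proof}
On the compact set $N=\{|Q|\leq1\}$, we have $1/2\leq\eta^2+|z''|^2\leq3/2$.
Hence $|z|^2\leq7/2+\eta-\eta^2<4$ and $|z'|^2>1/4$ there, and
\[
|\nabla Q|^2=64\eta^2|z'|^2+16|z''|^2\geq16(\eta^2+|z''|^2)\geq8.
\]
So $N\subset B_2$, and the flow of $\nabla Q/|\nabla Q|^2$ identifies $N$ with
$\Sigma\times[-1,1]$, with $\tau=Q$ and $|\partial_\tau|\leq1$. Thus
$\|F-Q\|_2<1/2$ implies (\ref{eq:tube}).

Here $q=4$, so $(q+1)a\sqrt n=1/6$. On $B_2$, we have $|Q|\leq14$ and
$|\nabla Q|\leq34$. From $0\leq1-\sinc y\leq y^2/6$ and $|\sinc'y|\leq|y|/3$, it
follows that $|1-\psi|$ and $|\nabla\psi|$ are at most $10a^2/3$ on $B_2$.
Therefore
\[
\|f-Q\|_2\leq(14+34+14)\cdot10a^2/3<1/4.
\]

Finally, $|Q|\leq6(1+|z|^2)^2\leq6a^{-4}\prod_j(1+a^2z_j^2)^2$ on $\R^n$, while
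$(1+y^2)\sinc^2y\leq2$. Hence $|f|\leq6a^{-4}4^n\prod_j|\sinc(az_j)|$. Since
$\int_\R\sinc^2=\pi$, we get $|f|_0^2\leq36a^{-8}(16\pi/a)^n$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:explicit} and Corollary \ref{cor:lap}}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
The first assertion is given by (\ref{eq:p}) and (\ref{eq:Ab}). For the product
of spheres it is enough to treat $R=2$, because a section which realizes
$\Sigma$ in a small geodesic ball also realizes it in the larger concentric
ones. Since $d\geq1$, (\ref{eq:Ab}) gives
$A^2\leq36n^2\omega_n(81/\pi)^nd^{3n+2}$. Using Lemma \ref{lem:spheres} and
$\omega_nn^{n/2}\leq(2\pi e)^{n/2}\leq5^n$, we obtain
\begin{align*}
16A^2b^2/\delta^2=256A^2|f|_0^2
&\leq256\cdot36^2\cdot900^4\;n^6\;194400^n\;d^{3n+2}\\
&\leq e^{40}\,e^{6(n-1)}\,e^{13n}\,d^{3n+2}\leq e^{53n}d^{3n+2}.
\end{align*}
Returning to a general $c$, this is the stated value of $p_\Sigma(R)$. That of
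$c_\Sigma(P)$ is (\ref{eq:c}) with $R=2/c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lap}]
The principal symbols are $|\xi|_g^2$ and $|\xi|_g$ respectively, so $c=d=1$ in
both cases. For $\Sigma=S^i\times S^{n-i-1}$ we have $b_i(\Sigma)\geq1$, whence
$\E(b_i)\geq\E(N_\Sigma)$. As $\omega_n\leq2^n$, Theorem \ref{thm:explicit}
gives
\[
c_\Sigma(P)\geq\frac{\exp(-e^{53n})}{2\cdot8^n}\Vol_g(M)
\geq\exp(-e^{54n})\Vol_g(M).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bog} V.~I. Bogachev, \emph{Gaussian measures}, Mathematical Surveys and
Monographs 62, American Mathematical Society, 1998.

\bibitem{BPPPSS} L.~Buhovsky, J.~Payette, I.~Polterovich, L.~Polterovich,
E.~Shelukhin and V.~Stojisavljevi\'c, \emph{Coarse nodal count and topological
persistence}, arXiv:2206.06347.

\bibitem{GW1} D.~Gayet and J.-Y. Welschinger, \emph{Lower estimates for the
expected Betti numbers of random real hypersurfaces}, J. Lond. Math. Soc.
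\textbf{90} (2014), 105--120.

\bibitem{GW} D.~Gayet and J.-Y. Welschinger, \emph{Universal components of
random nodal sets}, Comm. Math. Phys. \textbf{347} (2016), 777--797;
arXiv:1503.01582.

\bibitem{GW2} D.~Gayet and J.-Y. Welschinger, \emph{Betti numbers of random
nodal sets of elliptic pseudo-differential operators}, Asian J. Math.
\textbf{21} (2017); arXiv:1406.0934.

\bibitem{Hor} L.~H\"ormander, \emph{The spectral function of an elliptic
operator}, Acta Math. \textbf{121} (1968), 193--218.

\bibitem{LL} A.~Lerario and E.~Lundberg, \emph{Statistics on Hilbert's 16th
problem}, Int. Math. Res. Not. (2015), 4293--4321.

\bibitem{LS} A.~Lerario and M.~Stecconi, \emph{Differential topology of Gaussian
random fields}, arXiv:1902.03805.

\bibitem{NS1} F.~Nazarov and M.~Sodin, \emph{On the number of nodal domains of
random spherical harmonics}, Amer. J. Math. \textbf{131} (2009), 1337--1357.

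\bibitem{NS2} F.~Nazarov and M.~Sodin, \emph{Asymptotic laws for the spatial
distribution and the number of connected components of zero sets of Gaussian
random functions}, J. Math. Phys. Anal. Geom. \textbf{12} (2016), 205--278.

\bibitem{PP} I.~Z. Pesenson and M.~Z. Pesenson, \emph{Approximation of Besov
vectors by Paley--Wiener vectors in Hilbert spaces}, arXiv:1104.0959.

\bibitem{SW} P.~Sarnak and I.~Wigman, \emph{Topologies of nodal sets of random
band-limited functions}, Comm. Pure Appl. Math. \textbf{72} (2019), 275--342.

\bibitem{Shu} M.~A. Shubin, \emph{Pseudodifferential operators and spectral
theory}, second edition, Springer, 2001.

\bibitem{Tay} M.~E. Taylor, \emph{Pseudodifferential operators}, Princeton
University Press, 1981.

\end{thebibliography}

\end{document}
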